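\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Base}{\mathbf{Base}}
\newcommand{\Square}{\mathbf{Square}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Two blocks or three variables]{Presburger arithmetic with sine is undecidable with two quantifier blocks, or with three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

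\begin{abstract}
Blanchard and Hieronymi proved that Presburger arithmetic extended by sine is undecidable for sentences with four quantifier blocks of $3388$ variables each. Under Schanuel's conjecture they proved it decidable for one block. We close this gap by showing that $\exists\exists\forall\forall$ sentences are undecidable. We also show that the three-variable prefix $\exists\forall\exists$ is undecidable. Neither result needs a conjecture or nested sines. Without nested sines we decide the existential sentences unconditionally, and we show that formulas with $r+1$ blocks, the first existential, define exactly the $\Sigma^0_r$ sets.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{sine-Presburger formula} ($\sin$-PA formula) is a prenex formula with variables ranging over $\Z$. Its matrix compares real-valued terms, formed from variables and rational constants using addition, rational scalars and sine. We call the formula \textbf{flat} if no sine occurs inside the argument of another sine. In a prefix such as $\exists^2\forall^2$, the exponents count single integer variables.\newline

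\noindent This paper asks how short a prefix can be while truth remains undecidable. Blanchard and Hieronymi \cite[Theorem A]{BH} proved undecidability for $\exists^K\forall^K\exists^K\forall^K$ with $K=3388$. They also proved that Schanuel's conjecture makes the existential sentences decidable \cite[Theorem B]{BH}. To our knowledge, the cases of two and three blocks have remained open. We settle both, and we lower the number of variables from $13552$ to three.

\begin{thmA}
Truth is undecidable for flat $\sin$-PA sentences with each of the following prefixes:
\begin{enumerate}[(i)]
\item $\exists^2\forall^2$;
\item $\exists^1\forall^1\exists^1$;
\item $\exists^2\forall^1$, provided the partial quotients of $\pi$ are unbounded.
\end{enumerate}
\end{thmA}

\noindent Parts (i) and (ii) are unconditional. The hypothesis of (iii) is expected to hold but is open. With a few more existential variables, a single universal variable suffices unconditionally, and we obtain an analogue of the Davis--Putnam--Robinson--Matiyasevich theorem.

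\begin{thmB}
Every recursively enumerable subset of $\Z^k$ is defined by a flat $\exists^{k+12}\forall^1$ $\sin$-PA formula.
\end{thmB}

\noindent The undecidability proof in \cite{BH} follows Hieronymi and Tychonievich \cite{HT} and Hieronymi, Nguyen and Pak \cite{HNP}. It encodes arbitrary finite sets by best approximations, and both reading the code and using it cost quantifiers. Karimov, Nieuwveld and Ouaknine \cite{KNO} give a general framework for arguments that encode finite sequences. For Presburger arithmetic with two sets of powers, such an argument has been brought down to three blocks \cite{KLNOW}. We instead reduce directly from Hilbert's tenth problem.\newline

\noindent On the decidable side, Anai and Weispfenning \cite{AW} treated existential sentences in which all sines have the same argument. A variant of the procedure in \cite[Section 4]{BH} handles all flat existential sentences without any conjecture.

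\begin{thmC}
The set of true flat existential $\sin$-PA sentences is decidable.
\end{thmC}

\noindent So two blocks is the exact threshold for flat sentences, and under Schanuel's conjecture it is the exact threshold for all sentences. The higher levels are determined as well.

\begin{corD}
Let $r\geq1$. Flat formulas with $r+1$ alternating blocks, the first existential, define exactly the $\Sigma^0_r$ sets. The true sentences of this form are a $\Sigma^0_r$-complete set. Under Schanuel's conjecture, both statements also hold without the word ``flat''.
\end{corD}

\noindent We now sketch the proof of Theorem A. The first step encodes a solution of a Diophantine equation in one real number $s$, so that it can be verified from the distances of finitely many rational functions of $s$ to the integers. This adapts the digit coding of Matiyasevich and Robinson \cite{MR}, who need two integer parameters. Leibman \cite{Leibman} obtained a different one-parameter encoding, using nested integer parts.

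The second step simulates those integers. If $|\sin u|$ is tiny, then $|\sin mu|/|\sin u|$ is close to $m$, so the multiples of $u$ form a copy of an initial segment of $\N$. Konieczny \cite{Kon} makes a related use of arithmetic progressions. The main difficulty is to make a quantifier ignore the integers that are not multiples of $u$. We recognize the multiples by an approximate quadratic identity, which the Diophantine properties of $\pi$ force to be exact.

\section{Preliminaries}

\subsection{Notation}
We write $\|t\|$ for the distance from $t\in\R$ to $\Z$. Semialgebraic means semialgebraic over $\Q$. For $y\in\Z$, let $p(y)$ be the integer nearest to $y/\pi$, and put $\theta(y):=y-\pi p(y)$. Then
\[
|\sin y|\leq|\theta(y)|\leq\tfrac{\pi}{2}|\sin y|,\qquad |\theta(y)|=|\sin y|\,\big(1+O(\sin^2y)\big).
\]
From $\sin t\geq t-t^3/6$ for $t\geq 0$ we obtain, for all $m\in\N$ and $u\in\Z$,
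\begin{equation}\label{eq:mult}
m|\sin u|-m^3|\sin u|^3\leq|\sin mu|\leq m|\sin u|.
\end{equation}

\subsection{What flat formulas express}
We use the next lemma without further mention.

\begin{lem}\label{lem:semialg}
Given a semialgebraic set $S\subseteq\R^n$, one can compute a quantifier-free flat formula equivalent to $(\sin x_1,\dots,\sin x_n)\in S$.
\end{lem}
\begin{proof}
By Tarski's quantifier elimination \cite{Tarski}, it suffices to express the sign of a polynomial $Q$ in the $\sin x_i$. Repeated use of
\[
4\sin a\sin b\sin c=\sin(a+b-c)+\sin(a-b+c)+\sin(b+c-a)-\sin(a+b+c)
\]
turns a product of an odd number of sines into a flat term. This handles odd $Q$. It also handles even $Q$, after multiplication by $\sin1>0$. In general, write $Q=Q_0+Q_1$ with $Q_0$ even and $Q_1$ odd. The sign of $Q$ is determined by the signs of $Q_0$, of $Q_1$, and of the even polynomial $Q_0^2-Q_1^2$.
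\end{proof}

\subsection{Number-theoretic results}
Let $p_n/q_n$ be the convergents of $1/\pi$. Put $\theta_n:=q_n-\pi p_n=\theta(q_n)$ and $\delta_n:=|\theta_n|$. The following properties are classical; see \cite[Chapter X]{HW}, and \cite{Sos} for (c). Part (d) is Cramer's rule.

\begin{fact}\label{fact:cf}
Let $n\geq1$.
\begin{enumerate}[(a)]
\item $\delta_n\geq\delta_{n+1}+\delta_{n+2}$ and $\pi/(2q_{n+1})<\delta_n<\pi/q_{n+1}$.
\item If $0<|y|<q_{n+1}$, then $|\theta(y)|\geq\delta_n$.
\item Any $q_{n+1}$ consecutive integers cut $\R/\pi\Z$ into arcs of length at most $\delta_n+\delta_{n+1}$.
\item For each $y\in\Z$ there is a unique integral linear form $\ell_y=bX+b'Y$ with $\ell_y(q_n,q_{n+1})=y$ and $\ell_y(\theta_n,\theta_{n+1})=\theta(y)$. It satisfies
\[
\pi|b|\leq|y|\delta_{n+1}+q_{n+1}|\theta(y)|,\qquad \pi|b'|\leq|y|\delta_n+q_n|\theta(y)|.
\]
\end{enumerate}
\end{fact}

\noindent The next fact goes back to Mahler. An explicit version is \cite[Theorem 2]{NW}.

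\begin{fact}\label{fact:mahler}
There is an integer $\kappa\geq1$ such that $|G(\pi)|\geq H^{-\kappa}$ for all $H\geq2$ and all nonzero $G\in\Z[X]$ of degree at most $2$ whose coefficients have absolute value at most $H$.
\end{fact}

\begin{fact}[Matiyasevich, see \cite{Jones}]\label{fact:nine}
Every recursively enumerable $S\subseteq\N^j$ has the form $\{a:\exists w\in\N^9\ P(a,w)=0\}$ for an integer polynomial $P$. In particular, it is undecidable whether an integer polynomial has an integer zero.
\end{fact}

\section{Upper bound for decidability}

This section proves Theorems A and B. For Theorem A, we compute from an integer polynomial $P$ a sentence that is true if and only if $P$ has an integer zero. Whenever we deduce the existence of a zero, all implied constants are computable from $P$, and we tacitly enlarge the threshold $s_0$ below to absorb them. In the converse direction, constants may also depend on a chosen zero.

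\subsection{Coding a solution in one real number}

\begin{defn}
Given $L\in\N$ and $F\subseteq\R^2$, call $\sigma>1$ \textbf{admissible} if $(s,t)\notin F$ whenever $|s-\sigma|\leq\sigma^{-L}$ and $\|t\|\leq s^{-L}$.
\end{defn}

\begin{prop}\label{prop:code}
From $P$ one can compute integers $L,s_0\geq2$ and a semialgebraic set $F\subseteq\R^2$ with the following properties.
\begin{enumerate}[(a)]
\item If $P$ has no integer zero, then for each real $s\geq s_0$ there is an integer $m\in[1,s^L-1]$ such that $(s,t)\in F$ whenever $|t-m|\leq s^{-L}$.
\item If $P$ has an integer zero, then every large real number is within bounded distance of an admissible number.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Normal form.} Using new unknowns and $2xy=(x+y)^2-x^2-y^2$, rewrite $P=0$ as a system of equations that are affine in unknowns $z_1,\dots,z_n$ and their squares. Let $D:=2^n$. For integers $c_0,\dots,c_D$, let $w_j$ be the coefficient of $X^j$ in $(\sum_ic_iX^i)^2$. If $c_{2^i}=z_i$ for $1\leq i\leq n$ and all other $c_j$ vanish, then $w_{2^{i+1}}=z_i^2$. So $P$ has a zero if and only if some $c_0,\dots,c_D\in\Z$ solve a computable finite system of equations
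\begin{equation}\label{eq:system}
E:=e+\sum_{j=0}^{D}a_jc_j+\sum_{j=0}^{2D}b_jw_j=0\qquad(e,a_j,b_j\in\Z).
\end{equation}

\emph{Reading digits.} Put $N:=3D+4$ and $L:=2N+1$. Define
\begin{align*}
f_j(s)&:=\binom{l/N}{1}^{-1}s^{l},\quad l=N-j-1 &&(0\leq j\leq D),\\
g_j(s)&:=\binom{l/N}{2}^{-1}s^{l},\quad l=2N-j-1 &&(0\leq j\leq 2D).
\end{align*}
Suppose that $s>0$, that $B>0$ and $c$ are integers, and that
\begin{equation}\label{eq:near}
|c|\leq B^{D+1},\qquad s^N=B^N+c+O(B^{-N-1}).
\end{equation}
For $0<l<2N$, the binomial series gives
\[
s^l=B^l+\binom{l/N}{1}cB^{l-N}+\binom{l/N}{2}c^2B^{l-2N}+O(B^{-2}).
\]
When $l<N$, the third term is also $O(B^{-2})$. Choose $K\geq1$ so that, whenever $K\mid B$, all terms with a positive power of $B$ in the resulting expansions of the $f_j$ and $g_j$ are integers. For such $B$,
\begin{equation}\label{eq:read}
f_j(s)\equiv\frac{c}{B^{j+1}}+O(B^{-2}),\qquad g_j(s)\equiv\frac{c^2}{B^{j+1}}+O(B^{-2})\pmod1.
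\end{equation}
To each equation \eqref{eq:system} attach $h_E(s):=e/s+\sum a_jf_j(s)+\sum b_jg_j(s)$. If moreover $c=\sum_{j\leq D}c_jB^j$ with all $|c_j|\leq Z$, where $Z\geq1$, then \eqref{eq:read} gives
\begin{equation}\label{eq:digits}
f_j(s)\equiv\frac{c_j}{B}+O\Big(\frac{Z}{B^2}\Big),\qquad h_E(s)\equiv\frac EB+O\Big(\frac{Z^2}{B^2}\Big)\pmod1.
\end{equation}

\emph{Tests.} A test is one of the pairs $(h,\gamma)$ in the list
\[
\big(s/K,\ N-D-\tfrac32\big),\qquad\big(s^N,\ N+1\big),\qquad\big(f_j,\ \tfrac34\big),\qquad\big(h_E,\ \tfrac32\big).
\]
We say that $s$ passes the test if $\|h(s)\|\leq s^{-\gamma}$. Every test satisfies $0<\gamma\leq N+1$ and $h(s)=O(s^{2N-1})$.

Suppose a large $s$ passes all tests. Let $B$ be the multiple of $K$ nearest to $s$, and let $c$ be the integer nearest to $s^N-B^N$. The first two tests give $c=O(B^{D+1/2})$ and \eqref{eq:near}. The tests $f_j$ and \eqref{eq:read} then give $\|c/B^{j+1}\|=O(B^{-3/4})$ for $j\leq D$. Let $d_j$ be an integer nearest to $c/B^j$, and put $c_j:=d_j-Bd_{j+1}$. Since $d_0=c$ and $d_{D+1}=0$, we have $c=\sum_{j\leq D}c_jB^j$. Also
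\[
|c_j|\leq\tfrac12+B\|c/B^{j+1}\|=O(B^{1/4}).
\]
So each integer $E$ is $O(B^{1/2})$. By \eqref{eq:digits} and the test $h_E$, we have $\|E/B\|=O(B^{-3/2})$. Hence $E=0$, and $P$ has a zero.

Conversely, fix a solution $(c_j)$, and let $B\to\infty$ through the multiples of $K$. Put $c:=\sum c_jB^j$ and
\[
\sigma_B:=(B^N+c)^{1/N}=B+O(B^{D+1-N}).
\]
If $|s-\sigma_B|\leq\sigma_B^{-L}$, then $s^N=B^N+c+O(B^{-N-2})$. Together with \eqref{eq:digits} for $Z=O(1)$, this shows that $\|h(s)\|=o(s^{-\gamma})$ for every test.

\emph{The set $F$.} Let $F$ consist of the pairs $(s,t)$ with $s\geq1$ such that, for some test $(h,\gamma)$,
\[
\tfrac12s^{-\gamma}\leq\big|t-|h(s)|-1\big|\leq\tfrac23.
\]
If $P$ has no zero, every large $s$ fails some test. An integer $m$ nearest to $|h(s)|+1$ is then as required in (a). If $P$ has a zero, $s$ is as in the previous paragraph, and $\|t\|\leq s^{-L}$, then $t-|h(s)|-1$ is within $o(s^{-\gamma})$ of an integer for every test. So $\sigma_B$ is admissible for large $B$, which gives (b).
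\end{proof}

\begin{remark}
Since $\sigma_B^N\in\Z$, the polynomial $P$ has a zero if and only if
\[
\exists r\in\Z\ \forall m\in\Z\ \big(r\geq s_0^N\wedge(r^{1/N},m)\notin F\big).
\]
So the $\exists^1\forall^1$ sentences of the ordered ring $\Z$ are undecidable. Unlike in \cite{MR}, the matrix here is a Boolean combination of polynomial inequalities.
\end{remark}

\subsection{Large partial quotients}\label{sec:large}
Fix $L$, $s_0$ and $F$ as in Proposition \ref{prop:code}. For variables $x,u>0$, we abbreviate
\[
s:=\frac1{|\sin x|},\qquad\rho(y):=\frac{|\sin y|}{|\sin u|},
\]
and we define
\[
\Base(x,u):=\ 0<u\leq x\ \wedge\ s\geq s_0\ \wedge\ |\sin u|\leq s^{-4L}.
\]
By \eqref{eq:mult}, $\Base(x,u)$ implies
\begin{equation}\label{eq:rho}
m-s^{-L}\leq\rho(mu)\leq m\qquad\text{for all integers }1\leq m\leq s^L.
\end{equation}

\begin{lem}\label{lem:choice}
Suppose $P$ has a zero. There is an integer $M\geq1$ such that, for each fixed integer $M'\geq1$ and all large $n$, the following holds with $u=q_n$ and some $x\in[M'u,(M'+1)u)$. We have $\Base(x,u)$ and $s^L\leq M$. Moreover, if $1\leq m\leq2M+2$ and $\rho(mu)\leq s^L$, then $m\leq M$ and $(s,\rho(mu))\notin F$.
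\end{lem}
\begin{proof}
Fix an admissible $\sigma>s_0$ and an integer $M>(\sigma+1)^L+1$. By Fact \ref{fact:cf}(c), we can choose $x$ in the given range so that $s\to\sigma$ as $n\to\infty$. Since $\sin q_n\to0$, \eqref{eq:mult} gives $\rho(mu)\to m$ for each fixed $m$.
\end{proof}

\begin{proof}[Proof of Theorem A(iii)]
Consider the sentence
\begin{multline*}
\exists x\,\exists u\,\forall y\ \Big[\Base(x,u)\ \wedge\\
\Big(\big(0<y\leq2x\wedge\rho(y)\leq s^L\big)\rightarrow\big(y\leq x\wedge(s,\rho(y))\notin F\big)\Big)\Big].
\end{multline*}
Suppose it holds, and let $1\leq m\leq s^L$. If $mu\leq2x$, then taking $y=mu$ gives $mu\leq x$, and hence $(m+1)u\leq2x$. By induction, $(s,\rho(mu))\notin F$ for all these $m$. By \eqref{eq:rho} and Proposition \ref{prop:code}(a), $P$ has a zero.

Conversely, suppose $P$ has a zero. By hypothesis, $q_{n+1}/q_n\to\infty$ along a subsequence. Take $n$ large in this subsequence, and apply Lemma \ref{lem:choice} with $M'=M$. If $y$ satisfies the antecedent, then $y=O(q_n)$ and $\theta(y)=O(\delta_n)$. So the coefficient $b'$ in Fact \ref{fact:cf}(d) is $O(q_n/q_{n+1})$, and therefore zero. Thus $y=mu$ with $1\leq m\leq2M+2$, and Lemma \ref{lem:choice} gives the consequent.
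\end{proof}

\subsection{Recognizing multiples}
Put $\lambda:=\kappa+2$. Let $T$ be the Taylor polynomial of $\arcsin$ at $0$ of order $6\kappa\lambda$, and write $\alpha(y):=T(|\sin y|)$ and $\eps:=|\sin u|$.

\begin{defn}
For $\bar y=(y_1,\dots,y_r)$, the quantifier-free formula $\Square(u,\bar y,z)$ says that $|\sin y_1|,\dots,|\sin y_r|,|\sin z|$ are at most $\eps^{1/2}$ and that
\[
\Big|\sum_i\alpha(y_i)^2-\alpha(u)\alpha(z)\Big|\leq\eps^{3\kappa\lambda}.
\]
\end{defn}

\begin{lem}\label{lem:square}
Let $u>0$, and let $\eps$ be sufficiently small in terms of $r$.
\begin{enumerate}[(a)]
\item If $m_i\in\N$ and $\sum m_i^2\leq\eps^{-1/2}$, then $\Square(u,\bar y,z)$ holds for $y_i=m_iu$ and $z=\sum m_i^2u$.
\item Suppose $\Square(u,\bar y,z)$ holds, $\gcd(u,p(u))=1$, and $u,y_i,z\in[0,\eps^{-\lambda}]$. Then $y_i=m_iu$ and $z=\sum m_i^2u$ for some $m_i\in\N$ with $m_i\leq2\rho(y_i)$.
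\end{enumerate}
\end{lem}
\begin{proof}
When all the sines are at most $\eps^{1/2}$ in absolute value, Taylor's theorem gives
\[
\sum\alpha(y_i)^2-\alpha(u)\alpha(z)=\sum\theta(y_i)^2-|\theta(u)\theta(z)|+O(\eps^{3\kappa\lambda+1}).
\]
In (a), the bounds on the sines follow from \eqref{eq:mult}. Also $\theta(y_i)=m_i\theta(u)$ and $\theta(z)=\sum m_i^2\theta(u)$, so only the error term remains.

In (b), for a suitable sign, the polynomial
\[
G(X):=\sum_i\big(y_i-p(y_i)X\big)^2\pm\big(u-p(u)X\big)\big(z-p(z)X\big)
\]
has coefficients $O(\eps^{-2\lambda})$ and satisfies $|G(\pi)|\leq2\eps^{3\kappa\lambda}$. By Fact \ref{fact:mahler}, $G=0$. Since $|\theta(u)|<1\leq u$, we have $p(u)\neq0$. Substituting $X=u/p(u)$ shows that every square vanishes there. By coprimality, $(y_i,p(y_i))=m_i(u,p(u))$ with $m_i\in\N$. Now $G(0)=0$ gives $z=\sum m_i^2u$. Finally, $m_i=|\theta(y_i)/\theta(u)|\leq2\rho(y_i)$.
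\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Take $r=1$, and consider the sentence
\begin{multline*}
\exists x\,\exists u\,\forall y\,\forall z\ \Big[\Base(x,u)\wedge\Big(\big(0<y\leq z\leq4x\wedge\rho(y)\leq s^L\wedge\Square(u,y,z)\big)\\
\rightarrow\big(z\leq x\wedge(s,\rho(y))\notin F\big)\Big)\Big].
\end{multline*}
Suppose it holds, and let $1\leq m\leq s^L$. Then $m^2\leq\eps^{-1/2}$, so $\Square(u,mu,m^2u)$ holds by Lemma \ref{lem:square}(a). Thus $m^2u\leq4x$ implies $m^2u\leq x$, and hence $(m+1)^2u\leq4x$. By induction, $(s,\rho(mu))\notin F$ for all these $m$. As before, $P$ has a zero.

Conversely, suppose $P$ has a zero, and apply Lemma \ref{lem:choice} with $M'=M^2$. For large $n$ we have $4x\leq\eps^{-\lambda}$, because $x=O(q_n)$ and $\eps<\pi/q_n$. If $y$ and $z$ satisfy the antecedent, Lemma \ref{lem:square}(b) gives $y=mu$ and $z=m^2u$ with $1\leq m\leq2M$. By Lemma \ref{lem:choice}, $m\leq M$ and $(s,\rho(y))\notin F$. In particular, $z\leq x$.
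\end{proof}

\begin{proof}[Proof of Theorem B]
Call $a\in\Z$ \emph{$\delta$-isolated} if $|\sin v-\sin a|>\delta$ for all integers $v\neq a$ with $|v|\leq|a|$. Sine is injective on $\Z$, so each integer is $\delta$-isolated for small $\delta$. Two $\delta$-isolated integers whose sines differ by at most $\delta$ are equal.

Let $A\subseteq\Z^k$ be recursively enumerable. Let $A^*$ be the set of $(m_0,\dots,m_k)\in\N^{k+1}$ with $m_0\geq1$ for which some $a'\in A$ satisfies, for $1\leq i\leq k$,
\[
|m_i-m_0(1+\sin a'_i)|<1\quad\text{and}\quad a'_i\text{ is }(4/m_0)\text{-isolated}.
\]
These are strict inequalities between computable reals, so $A^*$ is recursively enumerable. Let $Q(m_0,\dots,m_{k+9})$ represent $A^*$ as in Fact \ref{fact:nine}, and let $d\geq1$ bound its degree. Fix a sufficiently small rational $\eps_1>0$. Write $\bar y=(y_0,\dots,y_{k+9})$ and $\rho_i:=\rho(y_i)$. We claim that $a\in A$ if and only if there are $u,z,\bar y$ such that for all $v$:
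\begin{enumerate}
\item $0<u\leq z$, $\eps\leq\eps_1$ and $\Square(u,\bar y,z)$;
\item $0\leq y_i\leq z$ and $\rho_i\leq\eps^{-1/(4d)}$ for all $i$, and $|Q(\rho_0,\dots,\rho_{k+9})|<\frac12$;
\item if $0<v<u$, then $|\sin v|>\eps$; and if $0<v\leq z$, then $|\sin v|\geq\eps^{\lambda-1}$;
\item for $1\leq i\leq k$, we have $|\rho_i-\rho_0(1+\sin a_i)|<2$, and if $v\neq a_i$ and $|v|\leq|a_i|$, then $\rho_0|\sin v-\sin a_i|>4$.
\end{enumerate}

Suppose these hold. If $g:=\gcd(u,p(u))>1$, then $v=u/g$ violates (3), so $g=1$. By Dirichlet's theorem, some $0<v\leq z$ has $|\theta(v)|\leq\pi/z$. So (3) gives $z\leq\eps^{-\lambda}$. By Lemma \ref{lem:square}(b), $y_i=m_iu$ with $m_i\leq2\eps^{-1/(4d)}$, and then \eqref{eq:mult} gives $0\leq m_i-\rho_i\leq\eps$. Thus $Q(\bar m)=Q(\bar\rho)+O(\eps^{3/4})$, and the integer $Q(\bar m)$ is zero. Let $a'\in A$ witness $(m_0,\dots,m_k)\in A^*$. By (4), each $a_i$ is $(4/m_0)$-isolated and $|m_i-m_0(1+\sin a_i)|<3$. Hence $|\sin a_i-\sin a_i'|<4/m_0$, and so $a=a'$.

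Conversely, let $a\in A$. Choose $m_0\geq1$ so that every $a_i$ is $(5/m_0)$-isolated. Put $m_i:=\lfloor m_0(1+\sin a_i)\rfloor$ for $1\leq i\leq k$, and extend this to a zero $\bar m\in\N^{k+10}$ of $Q$. Take $u=q_n$, $y_i=m_iu$ and $z=\sum m_i^2u$. As $n\to\infty$ we have $\rho_i\to m_i$, so (1), (2) and (4) hold for large $n$. The first part of (3) follows from Fact \ref{fact:cf}(b). The second follows from Fact \ref{fact:mahler}, since $|\sin v|\geq\frac2\pi z^{-\kappa}$ and $z=O(1/\eps)$.
\end{proof}

\subsection{Three variables}
We now drop the variable $u$ and let a power of $|\sin x|$ stand in for $|\sin u|$. The variable $z$ will certify that $y$ is \emph{not} a square multiple of $u$. The precision available is too low for Fact \ref{fact:mahler}, so we must choose the scale with care. Exactly one of the following holds.
\begin{description}
\item[Case 1] $q_{n+1}=q_n^{1+o(1)}$ as $n\to\infty$.
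\item[Case 2] For some $\beta>0$, we have $q_n\leq q_{n+1}^{1-\beta}$ for infinitely many $n$.
\end{description}
A recent preprint \cite{OAI} announces that Case 1 holds. We treat both cases and do not rely on it.

\begin{lem}\label{lem:scale}
Assume Case 1, and let $\xi>0$. Then infinitely many $n$ satisfy both $\delta_{n+1}\leq\frac23\delta_n$ and
\[
|G(\theta_n,\theta_{n+1})|>q_n^{-4\xi}\delta_n^2
\]
for all nonzero integral binary quadratic forms $G$ whose coefficients have absolute value at most $q_n^\xi$.
\end{lem}
\begin{proof}
Let $I$ be the set of $n$ with $\delta_{n+1}\leq\frac23\delta_n$. By Fact \ref{fact:cf}(a), $I$ contains one of any two consecutive indices. Suppose that for each large $n\in I$ some form $G_n$ violates the inequality. We may take $G_n$ primitive. Write $H:=q_n^\xi$.

The form $G_n$ is irreducible over $\Q$. Otherwise it has an integral linear factor $\ell$ with coefficients $O(H)$ and $|\ell(\theta_n,\theta_{n+1})|\leq H^{-2}\delta_n$. Then $y:=\ell(q_n,q_{n+1})$ satisfies
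\[
0<|y|\leq q_n^{1+\xi+o(1)},\qquad|\theta(y)|\leq\pi q_n^{-1-2\xi}.
\]
This is impossible, since in Case 1 Fact \ref{fact:cf}(a),(b) give $|\theta(y)|\geq|y|^{-1-o(1)}$.

Let $n'\leq n+2$ be the next element of $I$. The pair $(\theta_{n'},\theta_{n'+1})$ is the image of $(\theta_n,\theta_{n+1})$ under a unimodular matrix with entries at most $q_n^{o(1)}$. So $G_{n'}(\theta_{n'},\theta_{n'+1})=G'(\theta_n,\theta_{n+1})$ for a primitive irreducible form $G'$ with coefficients at most $H^{1+o(1)}$.

Put $\omega:=\theta_{n+1}/\theta_n$, so that $|\omega|<1$. Both $|G_n(1,\omega)|$ and $|G'(1,\omega)|$ are at most $H^{-4}$. The resultant of $G_n(1,Y)$ and $G'(1,Y)$ is a combination of these two polynomials, with linear multipliers whose coefficients are at most $H^{3+o(1)}$. Evaluating at $\omega$ shows that this integer is zero. Hence $G'=\pm G_n$.

So $|G_n(\theta_n,\theta_{n+1})|$ is eventually constant along $I$. It tends to zero, and therefore equals zero. This contradicts the transcendence of $\pi$.
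\end{proof}

\noindent Fix an integer $C\geq32$, with $C\geq3/\beta$ in Case 2. It does not depend on $P$. Put $a:=15L$ and $k:=Ca$. With $s=1/|\sin x|$ as before, define
\[
\eta:=s^{-k},\qquad\mu:=s^{-a}\eta,\qquad\nu:=s^{-15a}\eta,\qquad\tau(y):=\sqrt{|\sin y|/\eta}.
\]

\begin{defn}
Let $\Psi(x,y,z)$ be the conjunction of the following conditions.
\begin{enumerate}[(S1)]
\item We have $x>0$ and $s\geq s_0$. If $0<y\leq x/4$, then $|\sin y|>1.1\mu$.
\item If $y=0$, then $0<z\leq x/12$ and $\big||\sin z|-\eta\big|\leq\eta^{3/2}$.
\item Suppose that $0<y\leq x/12$, that $\tau(y)\leq s^L$, and that $y>x/48$ or $(s,\tau(y))\in F$. Then
\[
|z|\leq x/6\quad\text{and}\quad\nu<\big||\sin z|-\tau(y)\eta\big|<\mu.
\]
\end{enumerate}
\end{defn}

\noindent Suppose that $\big||\sin u|-\eta\big|\leq\eta^{3/2}$ and $1\leq m\leq2s^L$. By \eqref{eq:mult}, both $\tau(m^2u)$ and $|\sin mu|/\eta$ equal $m(1+O(\eta^{1/2}))$. Since $\eta^{1/2}\leq s^{-16a}$, as $s\to\infty$ we have
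\begin{equation}\label{eq:tau}
\tau(m^2u)=m+o(s^{-15a}),\qquad|\sin mu|=\tau(m^2u)\eta+o(\nu).
\end{equation}

\begin{lem}\label{lem:sound}
If $\exists x\,\forall y\,\exists z\,\Psi$ holds, then $P$ has an integer zero.
\end{lem}
\begin{proof}
Fix $x$, and let $u$ be the value of $z$ provided by (S2). Let $1\leq m\leq s^L-1$, and assume that $y:=m^2u\leq x/12$.

We claim that no $z$ satisfies the conclusion of (S3). For such a $z$, \eqref{eq:tau} would give
\[
0<\big||\sin z|-|\sin mu|\big|<(1+o(1))\mu.
\]
Both sines are $o(1)$, so also $0<\big||\theta(z)|-|\theta(mu)|\big|<1.1\mu$. For a suitable sign, $y':=|z\pm mu|$ then satisfies $0<y'\leq x/6+x/12$ and $|\sin y'|<1.1\mu$. This contradicts (S1).

So the hypothesis of (S3) fails. Since $\tau(y)\leq s^L$, we get $(s,\tau(y))\notin F$ and $y\leq x/48$. In particular, $(m+1)^2u\leq x/12$. By induction, $(s,\tau(m^2u))\notin F$ for all $1\leq m\leq s^L-1$. Now apply \eqref{eq:tau} and Proposition \ref{prop:code}(a).
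\end{proof}

\begin{lem}\label{lem:complete}
If $P$ has an integer zero, then $\exists x\,\forall y\,\exists z\,\Psi$ holds.
\end{lem}
\begin{proof}
Let $n\to\infty$ through the following indices. In Case 1, use those given by Lemma \ref{lem:scale} with $\xi:=3a/(k+a)$. In Case 2, use those with $q_n\leq q_{n+1}^{1-\beta}$. By Proposition \ref{prop:code}(b), choose an admissible $\sigma$ with $\sigma^{-k-a}\sim\frac67\delta_n$. Then $q_{n+1}\asymp\sigma^{k+a}$. In Case 2 we also have
\begin{equation}\label{eq:case2}
q_n=O(\sigma^{-3a}q_{n+1}).
\end{equation}

\emph{Choice of $u$.} In Case 1, let $j$ be least with $\delta_j\leq\sigma^{-k-2L-4}$. In Case 2, let $j:=n$. In both cases $R:=\sigma^{-k}/\delta_j\geq\sigma^{2L+4}$. The number of squarefree integers up to $R$ is $6R/\pi^2+O(\sqrt R)$ \cite[Theorem 333]{HW}, so there is a squarefree $g=R+O(\sqrt R)$. Put $u:=gq_j$. Then $\theta(u)=g\theta_j$, and
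\begin{equation}\label{eq:u}
|\sin u|=\sigma^{-k}\big(1+O(\sigma^{-L-2})\big),\qquad\sigma^{2L}u=o(q_{n+1}).
\end{equation}
We check the second estimate. In Case 1, we have $q_j<\pi/\delta_{j-1}<\pi\sigma^{k+2L+4}$ and $1/\delta_j=q_j^{1+o(1)}$. So $u\leq\sigma^{k+4L+8+o(1)}$, which suffices because $6L+8<a$. In Case 2, we have $g=O(\sigma^a)$, and \eqref{eq:case2} applies.

\emph{Choice of $x$.} By Fact \ref{fact:cf}(c), there is an integer $x\in[3q_{n+1},4q_{n+1})$ with
\[
|\sin x|=|\sin u|^{1/k}+O(\delta_n).
\]
Then
\[
|s-\sigma|\leq\sigma^{-L},\qquad|\sin u|=\eta\,(1+O(\eta)),\qquad\mu\sim\tfrac67\delta_n.
\]
Condition (S1) follows from Fact \ref{fact:cf}(b), since $x/4<q_{n+1}$ and $1.1\cdot\frac67<1$. Condition (S2) holds with $z=u$.

\emph{Choice of $z$ in \textup{(S3)}.} Let $y$ satisfy the hypothesis of (S3), and put $w:=\tau(y)\eta\leq s^L\eta$. There is $z$ with $|z|\leq q_{n+1}/2\leq x/6$ and $|\theta(z)-\arcsin w|\leq\frac56\delta_n$. In Case 1, this follows from Fact \ref{fact:cf}(c) and $\delta_{n+1}\leq\frac23\delta_n$. In Case 2, we take $z=bq_n$, where $b=O(s^{a+L})$ is an integer nearest to $(\arcsin w)/\theta_n$, and use \eqref{eq:case2}. In both cases $\big||\sin z|-w\big|<\mu$.

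It remains to rule out $\big||\sin z|-w\big|\leq\nu$, so assume this inequality. Then $\sin^2z=\eta|\sin y|+O(s^L\eta\nu)$. Replace $|\sin z|$, $|\sin y|$ and $\eta$ by $|\theta(z)|$, $|\theta(y)|$ and $|\theta(u)|$. This introduces an error $O(s^{2L}\eta^3)$, which is $O(s^L\eta\nu)$. Since $\eta\asymp s^a\delta_n$, we obtain
\[
\theta(z)^2-|\theta(y)\theta(u)|=O(s^{L-13a}\delta_n^2).
\]
By Fact \ref{fact:cf}(d), the forms $\ell_y,\ell_z,\ell_u$ have coefficients $O(s^{a+2L})$. So for a suitable sign, $G:=\ell_z^2\pm\ell_y\ell_u$ has coefficients $O(s^{2a+4L})$ and satisfies
\begin{equation}\label{eq:G}
G(\theta_n,\theta_{n+1})=O(s^{L-13a}\delta_n^2).
\end{equation}

We claim that $G=0$. In Case 1, this follows from Lemma \ref{lem:scale}, because $q_n^\xi=s^{3a+o(1)}$ and $4L<a$. In Case 2, the forms $\ell_z$ and $\ell_u$ are multiples of $X$. So is $\ell_y$, because by \eqref{eq:case2} its second coefficient $b'$ satisfies
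\[
\pi|b'|\leq y\delta_n+q_n|\theta(y)|\leq\pi/3+O(s^{2L-2a})<\pi.
\]
Hence $G$ is an integer multiple of $X^2$, and \eqref{eq:G} forces $G=0$.

Now $\ell_u=g\ell$, where $\ell:=\ell_{q_j}$ is primitive. From $\ell_z^2=\pm g\ell\ell_y$ we get $\ell_z=e\ell$ with $e\in\Z$, and then $e^2\ell=\pm g\ell_y$. So $g\mid e^2$. As $g$ is squarefree, $|e|=mg$ for some $m\in\N$. Therefore $\ell_y=\pm m^2\ell_u$, and the sign is positive because $y,u>0$. This means that $y=m^2u$ and $\theta(y)=m^2\theta(u)$, so $1\leq m\leq2s^L$.

By \eqref{eq:u}, $y\leq x/48$. By \eqref{eq:tau} and the admissibility of $\sigma$, we have $(s,\tau(y))\notin F$. This contradicts the hypothesis of (S3).
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
By Lemma \ref{lem:semialg}, a quantifier-free flat formula for $\Psi$ can be computed from $P$. Now combine Lemmas \ref{lem:sound} and \ref{lem:complete} with Fact \ref{fact:nine}.
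\end{proof}

\section{Lower bound for decidability}

Here we prove Theorem C and Corollary D. The plan is that of \cite[Section 4]{BH}: remove equations, remove linear terms, and pass to real variables by density. For flat sentences, the two uses of Schanuel's conjecture can be replaced by the theorems of Lindemann--Weierstrass and Tarski.

\begin{proof}[Proof of Theorem C]
We may assume that the matrix is a positive Boolean combination of atoms $\ell(x)+t(x)=0$ and $\ell(x)+t(x)>0$. Here $t=\sum_ir_i\sin\ell_i(x)$, the $r_i$ are rational, and $\ell$ and the $\ell_i$ are rational affine forms.

\emph{Equations.} By the Lindemann--Weierstrass theorem \cite[Theorem 1.4]{Baker}, the number $1$ and the sines of distinct positive rationals are linearly independent over $\Q$. So for $x\in\Z^n$, we have $\ell(x)+t(x)=0$ if and only if $\ell(x)=0$ and, for every $i$,
\[
\sum_{j:\ \ell_j(x)=\ell_i(x)}r_j=\sum_{j:\ \ell_j(x)=-\ell_i(x)}r_j.
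\]
This is a computable Boolean combination of linear equations in $x$.

\emph{Linear terms.} Let $R:=\sum|r_i|$, and let $d$ be a common denominator for the coefficients of $\ell$. Over $\Z^n$, the atom $\ell(x)+t(x)>0$ is equivalent to
\[
\ell(x)>R\ \vee\bigvee_{c\,\in\,\frac1d\Z\,\cap\,[-R,R]}\big(\ell(x)=c\ \wedge\ c+t(x)>0\big).
\]
After passing to disjunctive normal form, we must decide whether a Presburger-definable set contains a solution of finitely many inequalities $c_j+t_j(x)>0$. By \cite{GS}, that set is effectively a finite union of sets $v_0+\N v_1+\dots+\N v_k$. Substituting these parametrizations leaves systems of the same shape in unknowns $m\in\N^k$.

\emph{Real variables.} Let $d$ now be a common denominator for all coefficients in the arguments of the sines. The system is $2\pi d$-periodic in each $m_i$. Its inequalities are strict, and $\N$ is dense modulo $2\pi d$. So it has a solution in $\N^k$ if and only if it has one in $\R^k$.

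By the addition formulas, the system is polynomial in the points $(\cos\frac{m_i}d,\sin\frac{m_i}d)$ of the unit circle. Its coefficients are rational functions of $\zeta:=\tan\frac1{2d}$. Tarski's quantifier elimination reduces solvability to the signs of finitely many integer polynomials at $\zeta$. These signs can be computed, because $\zeta$ is computable and transcendental.
\end{proof}

\begin{proof}[Proof of Corollary D]
By Theorem C, the innermost block together with the matrix defines a decidable relation, uniformly in the formula. The remaining $r$ blocks give the upper bound $\Sigma^0_r$, for both sets and sentences. Under Schanuel's conjecture, \cite[Theorem B]{BH} gives the same bound without flatness.

Conversely, a $\Sigma^0_r$ set is defined by $r-1$ alternating blocks followed by a relation that is recursively enumerable if $r$ is odd, and co-recursively enumerable if $r$ is even. By Theorem B, this relation has a flat $\exists^*\forall$ or $\forall^*\exists$ definition, respectively. This gives $r+1$ blocks in all. Substituting numerals into the definition of a $\Sigma^0_r$-complete set proves hardness.
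\end{proof}

\section{Conclusion}

The number of quantifier blocks needed for undecidability is two. This is unconditional for flat sentences. For nested sines, the decidability of one block still rests on Schanuel's conjecture, which we have not removed. We know no unconditional algorithm even for the equations $\sin(\sin q)=r$ with $q,r\in\Q$.\newline

\noindent The least number of variables needed for undecidability of flat sentences is two or three, and we have not determined which. Two variables already reach open problems about $\pi$. For an integer $M\geq1$, the sentence
\[
\exists x\,\forall y\ \Big(x>0\wedge\big(0<y\leq Mx\rightarrow|\sin y|\geq|\sin x|\big)\Big)
\]
says that $q_{n+1}>Mq_n$ for some $n$. All of these sentences are true exactly when the hypothesis of Theorem A(iii) holds. Among the three-variable prefixes that begin with $\exists$, we leave open $\exists^1\forall^2$, as well as an unconditional proof for $\exists^2\forall^1$.

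\end{document}
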